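\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pc}{\phi_{\mathrm{cl}}}
\newcommand{\pq}{\phi_{\mathrm{q}}}
\newcommand{\tel}{\tau_{\mathrm{el}}}

\begin{document}

\title{Many-body quantum chaos in diffusive metals beyond the one-rung approximation:
A single Lyapunov exponent set by Nyquist noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the many-body Lyapunov exponent $\lambda$ of an interacting disordered metal
from the augmented Keldysh non-linear sigma model. For a two-dimensional system with Coulomb
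interactions and dimensionless conductance $G\gg1$, earlier work gave $\lambda=T\ln2/G$ for the
regularized out-of-time-ordered correlator (OTOC), and a much larger, cutoff-dependent rate for
the unregularized one. We diagonalize the kernel behind these results exactly and find that its
largest eigenvalue is zero on either contour. The growth comes from another term of the same
order, which describes the loss of correlation between the Nyquist noises in the two copies
(``worlds'') of the system. This term is infrared singular. We sum its singularities to all
orders by reducing them to Langevin equations whose average closes. Both OTOCs grow at the rate
$\lambda\simeq(2T/G)W(eG)$, where $W$ is the Lambert function and $e=2.718\ldots$. This exceeds
the earlier regularized result by a factor of order $\ln G$. We give the result for arbitrary
repulsive interaction strength, together with its first correction in $1/\ln G$. In a
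quasi-one-dimensional wire with density of states $\nu$ and diffusion constant $D$, we find
$\lambda=2(T/\nu\sqrt D)^{2/3}$. We also show that for strong short-range repulsion the butterfly
velocity exceeds the usual value $2\sqrt{D\lambda}$.
\end{abstract}

\maketitle

\section{Introduction}

Two copies of a chaotic system that differ by a small local disturbance soon cease to resemble
each other. In a quantum many-body system this is diagnosed by the out-of-time-ordered correlator
(OTOC)~\cite{LO}. Its rate of exponential growth defines a Lyapunov exponent $\lambda$, which under
general assumptions obeys the Maldacena-Shenker-Stanford bound $\lambda\le2\pi T$~\cite{MSS}
(we set $\hbar=k_B=1$). The interacting diffusive metal is one of the few realistic systems where
$\lambda$ can be calculated with a small parameter, the inverse conductance.

Patel, Chowdhury, Sachdev and Swingle~\cite{Patel} studied this problem with ladder diagrams.
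In two dimensions they found that the infrared logarithm familiar from the
Altshuler-Aronov-Khmelnitskii dephasing rate~\cite{AAK,AA} cancels from $\lambda$. Liao and
Galitski~\cite{LG} derived a non-linear sigma model (NL$\sigma$M) on a contour with two Keldysh
loops, or ``worlds.'' They compared the regularized ($\alpha=0$) and unregularized ($\alpha=1$)
members of the family
\begin{equation}\label{eq:def}
f^{(\alpha)}(\rb,t)=\Tr\left[\hat\rho^{\frac{1+\alpha}{2}}\hat A\,
\hat\rho^{\frac{1-\alpha}{2}}\hat A^\dagger\right],\qquad
\hat A=\{\hat\psi(\rb,t),\hat\psi^\dagger(\mathbf 0,0)\},
\end{equation}
where $\hat\rho$ is the thermal density matrix. For $T\tel\ll1$ they obtained two different rates,
\begin{equation}\label{eq:old}
\lambda^{(r)}=2\kappa T\ln2,\qquad
\lambda^{(u)}=2\kappa T\ln\cosh\frac{1}{2T\tel},\qquad
\kappa\equiv\frac{1}{2G}\,\frac{\gamma^2}{2-\gamma}.
\end{equation}
Here $G=2\pi\nu D$ is the dimensionless conductance, $\nu$ the density of states, $D$ the diffusion
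constant and $\tel$ the elastic scattering time. The parameter $\gamma=\nu U/(1+\nu U)$ measures a
short-range repulsion $U$, and Coulomb interactions correspond to $\gamma=1$. The first rate agrees
with Ref.~\cite{Patel}, while the second can exceed the bound.

Contour dependence was later reported in a weakly coupled field theory as well~\cite{RSS}. On the
other hand, Kobrin \textit{et al}.~\cite{Kobrin} showed that in ladder theories a change of contour
alters the eigenfunctions but not the exponent. Their argument does not determine the value of the
exponent. A separate line of work starts from the two-world kinetic equation of Aleiner, Faoro and
Ioffe~\cite{AFI}, who showed that interactions destabilize the state of perfectly correlated
worlds. When collisions are described by a single finite time $\tau$, this approach gives
$\lambda=2/\tau$~\cite{ABM}. In a diffusive film or wire, however, the collision rate diverges in
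the infrared, so this relation does not fix $\lambda$. Recent effective field theories of
scrambling~\cite{Cheng,Bucca} are organized by symmetry and concern other microscopic models.
To our knowledge, $\lambda^{(r)}$ remains the accepted exponent of the two-dimensional diffusive
metal.

In this paper we show that neither rate in Eq.~\ref{eq:old} is an eigenvalue of the kernel from
which it was obtained, and that this kernel has no growing mode. We identify the missing term and
treat its infrared singularity non-perturbatively. For every $0\le\alpha\le1$ we find
\begin{equation}\label{eq:main}
\lambda=4\kappa T\left[\ell_*+\frac{1-\pi^2/12}{\ell_*}+O(\ell_*^{-2})\right],\qquad
\ell_*e^{\ell_*}=\frac{e^{1-\chi}}{2\kappa},\qquad
\chi=\frac{4(1-\gamma)}{\gamma^2}\ln\frac{2-\gamma}{2\sqrt{1-\gamma}}.
\end{equation}
The constant $\chi$ tends to $1/2$ as $\gamma\to0$ and to $0$ as $\gamma\to1$. Thus $\lambda$ is of
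order $T\ln G/G$, not $T/G$.

We work in the limit $G\to\infty$ at fixed $\gamma$, at times before the OTOC saturates. The
reduction of the NL$\sigma$M to an eigenvalue problem is an asymptotic expansion controlled by power
counting, as in the theory of dephasing. The bounds we give for that eigenvalue problem are exact.

The paper is organized as follows. Section~\ref{sec:model} puts the NL$\sigma$M in a polynomial
form. In Sec.~\ref{sec:hard} we treat large energy transfers and revisit Eq.~\ref{eq:old}.
Section~\ref{sec:soft} sums the small energy transfers to all orders. The two parts are combined in
Sec.~\ref{sec:result} to give Eq.~\ref{eq:main} and the butterfly velocity. Section~\ref{sec:wire}
deals with wires.

\section{The non-linear $\sigma$ model in the augmented Keldysh formalism}\label{sec:model}

\subsection{Action and contours}

We start from the unitary-class action for spinless fermions derived in Ref.~\cite{LG}. With the
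thermal rotation of that work undone, it reads
\begin{equation}\label{eq:S}
iS=-\frac{\pi\nu D}{4}\Tr(\nabla Q)^2
-i\pi\nu\Tr\left[(\hat\e-\pc-\pq\hat\tau^1)Q\right]+iS_\phi,\qquad
iS_\phi=2i\left(\frac1U+\nu\right)\sum_{a}\int_{\rb,t}\pc^a\pq^a .
\end{equation}
The matrix $Q$ obeys $Q^2=1$ and acts in time, in Keldysh space (Pauli matrices $\hat\tau^i$) and on
the world index $a\in\{u,l\}$. The trace includes the integral over space, and
$\hat\e=i\partial_t$. The Hubbard-Stratonovich (HS) fields $\pc$ and $\pq$ are diagonal in the
world index. Throughout we use
\begin{equation}
\sigma=\nu D,\qquad D_c=D(1+\nu U)=\frac{D}{1-\gamma},\qquad
y=\frac{\e}{2T},\qquad s=\frac{\xi}{2T},\qquad x=\tanh y,
\end{equation}
where $\e$ is a fermion energy, $\xi$ an energy transfer, and $D_c$ the charge diffusion constant.

The contour enters only through the saddle point,
\begin{equation}\label{eq:saddle}
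Q=\begin{pmatrix}1&2F_0\\0&-1\end{pmatrix}_K,\qquad
F_0=\begin{pmatrix}\tanh y&\bar\Gamma_\alpha\\ \Gamma_\alpha&\tanh y\end{pmatrix},\qquad
\Gamma_\alpha=e^{\alpha y}\sech y,\qquad \bar\Gamma_\alpha=-e^{-\alpha y}\sech y .
\end{equation}
For $\alpha=0$ and $1$ these are the distribution functions of Ref.~\cite{LG}.

Conjugating all fields by $\mathrm{diag}(1,e^{\alpha\hat\e/2T})$ in world space shifts the time of
world $l$ by an imaginary amount. This leaves Eq.~\ref{eq:S} invariant and maps the $\alpha=0$
saddle point to the general one. The kernels for different $\alpha$ are therefore related by a
similarity transformation at every order of perturbation theory. This is the NL$\sigma$M version of
the argument of Ref.~\cite{Kobrin}. Below, $\alpha$ drops out explicitly.

\subsection{Parametrization}

We use the Dyson-Maleev parametrization~\cite{IS},
\begin{equation}\label{eq:DM}
Q=\begin{pmatrix}1-FZ&2F-FZF\\ Z&ZF-1\end{pmatrix}_K ,
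\end{equation}
where $F$ and $Z$ are unconstrained matrices in time and world indices. It gives
$\Tr(\nabla Q)^2=4\Tr\nabla F\cdot\nabla Z+2\Tr(Z\nabla F)^2$. Without approximation, the action
becomes
\begin{equation}\label{eq:SDM}
iS=-\pi\nu\Tr\left\{Z\Big[(\partial_t+\partial_{t'}-D\nabla^2)F+i[\pc,F]-i(\pq-F\pq F)\Big]
+\frac D2(Z\nabla F)^2\right\}+2i\pi\nu\Tr\pq F+iS_\phi .
\end{equation}
Thus $Z$ is the response field for the distribution matrix $F(t,t')$. We write $\Gamma=F^{lu}$ and
$\bar\Gamma=F^{ul}$.

To leading order in $1/G$, the correlator in Eq.~\ref{eq:def} is the inter-world diffuson
propagator integrated over its incoming and outgoing energies~\cite{LG}. In the present variables
this propagator is the average of $F^{lu}Z^{ul}$, which is a linear response function:
\begin{equation}\label{eq:f}
f^{(\alpha)}(\rb,t)=\nu\int d\e\;\E\,\delta\Gamma_\e(\rb,t),\qquad
\delta\Gamma_\e(\rb,0)=\delta(\rb),\qquad \delta\bar\Gamma_\e(\rb,0)=0 .
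\end{equation}
Here $\E$ is the average over the fields, and $|\e|<1/\tel$. The intra-world averages do not respond
to an inter-world perturbation~\cite{AFI}, so they keep their equilibrium values.

We will find $\lambda\ll T$. We may therefore choose a frequency $\xi_c$ with
\begin{equation}
\lambda\ll\xi_c\ll T,
\end{equation}
and divide the HS field into hard ($|\xi|>\xi_c$) and soft ($|\xi|<\xi_c$) modes.

\section{Large energy transfers: the one-loop kernel}\label{sec:hard}

\subsection{Collision integral}

The hard modes see a background that is effectively static and uniform. Integrating them out at one
loop (Appendix~\ref{app:coll}) gives a kinetic equation of the type introduced in Ref.~\cite{AFI},
\begin{align}\label{eq:kin}
\begin{aligned}
(\partial_t-D\nabla^2)\Gamma_\e&=\frac12\int_{|\xi|>\xi_c}d\xi\,\cK(\xi)
\Big\{B(\xi)\Gamma_{\e-\xi}-\big[\coth s+\tanh(y-s)\big]\Gamma_\e\Big\},\\
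B(\xi)&=-\frac1{2\xi}\int d\e'\,\Gamma_{\e'}\bar\Gamma_{\e'-\xi}.
\end{aligned}
\end{align}
The equation for $\bar\Gamma$ follows from $\Gamma\leftrightarrow\bar\Gamma$. The function $\cK$ is
the Altshuler-Aronov kernel~\cite{AA},
\begin{equation}\label{eq:K}
\cK(\xi)=\frac{2\gamma^2\xi}{\pi\nu}\int\frac{d^dq}{(2\pi)^d}
\frac{(Dq^2)^2}{[(Dq^2)^2+\xi^2][(Dq^2)^2+(1-\gamma)^2\xi^2]}
\;\overset{d=2}{=}\;\kappa\sgn\xi .
\end{equation}
The function $B$ is the inter-world distribution function of the HS field. At the saddle point
$B=e^{\alpha s}/\sinh s$, and the collision integral vanishes because
\begin{equation}\label{eq:g}
\coth s+\tanh(y-s)=\frac{g_s(y)}{\sinh s},\qquad g_s(y)\equiv\frac{\cosh y}{\cosh(y-s)} .
\end{equation}

To linearize, we set $\Gamma=\Gamma_\alpha[1-\eta(y)]$ and
$\bar\Gamma=\bar\Gamma_\alpha[1-\tilde\eta(-y)]$, and define
\begin{equation}
\langle\eta\rangle=\frac12\int dy\,\sech^2y\;\eta=\frac12\int_{-1}^1dx\,\eta,\qquad
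m_\eta(s)=\langle g_s\eta\rangle .
\end{equation}
Note that $m_\eta(0)=\langle\eta\rangle$ and $m_1(s)=s/\sinh s$. The variation of $B$ is
$\delta B/B=-(m_\eta+m_{\tilde\eta})/m_1$. All factors of $e^{\alpha y}$ cancel, and in two
dimensions the combinations $\eta_\pm=(\eta\pm\tilde\eta)/2$ obey
\begin{equation}\label{eq:lin}
(\partial_t-D\nabla^2)\eta_+=4\kappa T(\cL+\cA)\eta_+,\qquad
(\partial_t-D\nabla^2)\eta_-=4\kappa T\cL\eta_- ,
\end{equation}
where, with $s_c=\xi_c/2T$,
\begin{equation}\label{eq:LA}
\cL\eta=\frac14\int ds\,\frac{g_s(y)}{|\sinh s|}\big[\eta(y-s)-\eta(y)\big],\qquad
\cA\eta=\frac12\int_{|s|>s_c}\frac{ds}{|s|}\,g_s(y)\,m_\eta(s).
\end{equation}
The integral in $\cL$ converges at small $s$, so we have removed its cutoff. Both operators are
symmetric with respect to $\langle\cdot\rangle$.

The operator $\cL$ results from holding $B$ at its equilibrium value. It consists of the
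out-scattering term and the rung with one HS line. These are the diagonal and off-diagonal self
energies of Ref.~\cite{LG}. The operator $\cA$ comes from $\delta B$. It is a rung of the
Aslamazov-Larkin type, with two HS lines and an additional fermion loop. The extra line costs a
factor $1/\nu$ and the loop supplies a factor $\nu$, so $\cA$ is of the same order as $\cL$. It is
not included in Eq.~\ref{eq:old}.

A Ward identity confirms both the presence and the normalization of $\cA$. Equation~\ref{eq:saddle}
is stationary for every $\alpha$, so its derivative, $\eta_+\propto y$, must be a zero mode. The
weight $\sech y\sech(y-s)$ is symmetric about $y=s/2$, which gives $m_y=(s/2)m_1$. Hence
\begin{equation}
\cA y=\frac14\int ds\,\frac{s\,g_s(y)}{|\sinh s|}=-\cL y ,
\end{equation}
as required. The operator $\cL$ alone violates this identity.

\subsection{Exact spectrum of the one-rung kernel}

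Let $x'=\tanh(y-s)$, so that $x-x'=\sinh s/[\cosh y\cosh(y-s)]$. Then
\begin{equation}\label{eq:Tuck}
\cL\eta=\frac14\int_{-1}^1dx'\,\frac{\eta(x')-\eta(x)}{|x-x'|},\qquad
\langle\eta\,\cL\eta\rangle=-\frac1{16}\iint dx\,dx'\,\frac{[\eta(x)-\eta(x')]^2}{|x-x'|}\le0 .
\end{equation}
This operator is known from the hydrodynamics of slender bodies~\cite{Tuck,GU}. It is symmetric and
does not raise the degree of a polynomial, so the Legendre polynomials form a complete set of
eigenfunctions. Acting on $x^n$ gives the eigenvalues:
\begin{equation}\label{eq:spec}
\cL P_n=-\tfrac12H_nP_n,\qquad H_0=0,\qquad H_n=1+\tfrac12+\dots+\tfrac1n .
\end{equation}
The largest eigenvalue is zero, so the one-rung kernel gives no exponential growth on any contour.
The reason is that $\cL$ conserves $\langle\eta\rangle$: it moves a disturbance in energy but does
not pass it to other electrons. A vanishing leading-order exponent was found numerically in a
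different metal in Ref.~\cite{LP}.

We can now identify the rates in Eq.~\ref{eq:old}. The initial condition in Eq.~\ref{eq:f} is
$\eta\propto1/\Gamma_\alpha$, with $\Gamma_0=\sqrt{1-x^2}$ and $\Gamma_1=1+x$. Under $\cL$, its
logarithmic time derivative at $t=0$ and $\e=0$ is
\begin{equation}
\kappa T\int\frac{dx}{|x|}\left(\frac1{\Gamma_\alpha}-1\right)=
\begin{cases}2\kappa T\ln2,&\alpha=0,\\ 2\kappa T\ln\cosh(1/2T\tel),&\alpha=1,\end{cases}
\end{equation}
where the second integral is cut off at $|x|=\tanh(1/2T\tel)$. Thus $\lambda^{(r)}$ and
$\lambda^{(u)}$ are initial slopes at one energy. They would be exponents if a flat $\delta\Gamma$
were an eigenfunction, but it is not. For $\alpha=0$ the slope at a general energy is
$2\kappa T(\ln2-\ln\cosh y)$, which changes sign at $\e\sim T$.

Any growth must therefore come from $\cA$. This operator diverges logarithmically as $s_c\to0$, so
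the soft modes are essential.

\section{Small energy transfers: summation to all orders}\label{sec:soft}

\subsection{Langevin equations for the two worlds}

We remove the coupling $\Tr\pq F$ of the soft modes by a gauge transformation of the
Kamenev-Andreev type~\cite{KA},
\begin{equation}\label{eq:gauge}
Q\to e^{iK\hat\tau^1}Q\,e^{-iK\hat\tau^1},\qquad K=\mathrm{diag}(K^u,K^l),\qquad
\pq^a=-(\partial_t+D\nabla^2)K^a .
\end{equation}
It replaces $\nabla Q$ by $\nabla Q+i[\nabla K\hat\tau^1,Q]$. It also replaces $\pq$ by
$\pq+\partial_tK$ in all terms generated by the fermions, including the compressibility term
$2i\nu\pc\pq$. The couplings to the hard modes are unchanged.

At $Z=0$, Eq.~\ref{eq:DM} gives
\begin{equation}
\Tr\nabla Q\cdot[\nabla K\hat\tau^1,Q]=4\Tr\nabla K\cdot\nabla F,\qquad
\Tr[\nabla K\hat\tau^1,Q]^2=-8\Tr\left[(\nabla K)^2-(F\nabla K)^2\right].
\end{equation}
The term linear in $F$ is then $2i\pi\nu\Tr[(\pq+\partial_tK+D\nabla^2K)F]$, which vanishes by
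Eq.~\ref{eq:gauge}. Since $K$ is slow on the scale $1/T$, the rest of the $Z$-independent action is
\begin{align}\label{eq:Ssoft}
\begin{aligned}
iS_{\rm soft}&=\frac{2i}{U}\sum_a\int_{\rb,t}K^a(\partial_t-D_c\nabla^2)\pc^a
-4\sigma T\sum_{a,b}\int_{\rb,t}C^{ab}\,\nabla K^a\cdot\nabla K^b,\\
C^{ab}(\rb,t)&=\frac1{4T}\int d\e\,\big(\delta_{ab}-F^{ab}_\e F^{ba}_\e\big).
\end{aligned}
\end{align}
We have $C^{uu}=C^{ll}=1$, and at the saddle point $C^{ul}=1$ as well.

We decouple the last term with a Gaussian field $\bm\zeta^a$ and integrate over $K$. This gives
\begin{equation}\label{eq:Lang}
(\partial_t-D_c\nabla^2)\pc^a=-U\nabla\cdot\bm\zeta^a,\qquad
\E\,\zeta^a_i(\rb,t)\zeta^b_j(\rb',t')=2\sigma T\,C^{ab}\,\delta_{ij}\delta(\rb-\rb')\delta(t-t'),
\end{equation}
where the covariance is conditional on the current value of $C^{ab}$. In each world $\bm\zeta^a$ is
the usual Nyquist current noise, whose derivation from the one-world NL$\sigma$M is discussed in
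Ref.~\cite{GMG}. Here the correlation between the two noises is itself a dynamical variable.

The term linear in $Z$ gives the equation of motion for $F$. The kernel $\Gamma(t,t')$ decays for
$|t-t'|\gtrsim1/T$, so the soft potentials may be taken at equal times:
\begin{equation}\label{eq:Gsoft}
\left[\partial_t-D\nabla^2-i(\pc^u-\pc^l)\right]\Gamma_\e=I_\e .
\end{equation}
Here $I_\e$ is the right-hand side of the first line of Eq.~\ref{eq:kin}. The equation for
$\bar\Gamma$ has the opposite sign of the potential. The terms omitted from Eqs.~\ref{eq:Ssoft}
and~\ref{eq:Gsoft} are estimated in Sec.~\ref{sec:errors}.

\subsection{Closed equation for the averaged deviation}

Expanding $\E\,\Gamma$ directly in $\pc^u-\pc^l$ produces infrared-singular diagrams of
arbitrarily high order. They are summed by separating the phase from the amplitude:
\begin{equation}\label{eq:theta}
\Gamma=\Gamma_\alpha e^{-\eta(y)+i\theta},\qquad
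\bar\Gamma=\bar\Gamma_\alpha e^{-\tilde\eta(-y)-i\theta},\qquad
(\partial_t-D\nabla^2)\theta=\pc^u-\pc^l .
\end{equation}
The phase $\theta$ does not depend on energy. It therefore factors out of $I_\e$, and it cancels
from $C^{ul}=1-2\langle\eta_+\rangle+\dots$. By Eq.~\ref{eq:Lang}, the noise difference
$\bm\zeta=\bm\zeta^u-\bm\zeta^l$ has strength
\begin{equation}\label{eq:diffnoise}
2\sigma T\,(C^{uu}+C^{ll}-2C^{ul})=8\sigma T\langle\eta_+\rangle .
\end{equation}
Hence $\theta$ is of order $\eta^{1/2}$. Substituting Eq.~\ref{eq:theta} into Eq.~\ref{eq:Gsoft} adds
$D(\nabla\theta)^2+2iD\nabla\theta\cdot\nabla\eta-D(\nabla\eta)^2$ to the right-hand side of the
equation for $\eta$. Only the first term survives in linear response, and it is the same for
$\tilde\eta$. Thus $\eta_-$ is unaffected, while
\begin{equation}\label{eq:eta}
(\partial_t-D\nabla^2)\eta_+=4\kappa T(\cL+\cA)\eta_++D(\nabla\theta)^2 .
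\end{equation}

Equations~\ref{eq:Lang} and~\ref{eq:theta} are linear in $\pc$ and $\theta$. Using
$D_c-D=\sigma U$, their solution is
\begin{equation}\label{eq:R}
\partial_i\theta(\rb,t)=\frac1\sigma\int_0^\infty d\tau\int d^dr'\,R_{ij}(\rb',\tau)\,
\zeta_j(\rb-\rb',t-\tau),\qquad
R_{ij}(\qb,\tau)=\frac{q_iq_j}{q^2}\left(e^{-Dq^2\tau}-e^{-D_cq^2\tau}\right).
\end{equation}
The noise is white, and its strength at any time depends only on earlier noise. Cross terms between
different times therefore average to zero, and Eq.~\ref{eq:diffnoise} gives
\begin{equation}\label{eq:closure}
D\,\E(\nabla\theta)^2=\frac{8T}{\nu}\int_0^\infty d\tau\int d^dr'\sum_{ij}R_{ij}^2(\rb',\tau)\;
\E\langle\eta_+\rangle(\rb-\rb',t-\tau).
\end{equation}
No factorization of averages has been assumed. The average closes because $\eta_+$ is sourced
quadratically by a noise whose variance is linear in $\eta_+$.

For $\E\,\eta_+=\eta(y)e^{\lambda t+i\kb\cdot\rb}$ we arrive at the eigenvalue problem
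\begin{equation}\label{eq:eig}
(\lambda+Dk^2)\,\eta=4\kappa T(\cL+\cA)\eta+\Sigma(\lambda,\kb)\langle\eta\rangle,\qquad
\Sigma(\lambda,\kb)=\frac{8T}\nu\int_0^\infty d\tau\int d^dr\,e^{-\lambda\tau-i\kb\cdot\rb}
\sum_{ij}R_{ij}^2 .
\end{equation}
The restriction to soft frequencies is understood in $\Sigma$. At $k=0$, Parseval's identity makes
it explicit:
\begin{equation}\label{eq:Sigma}
\Sigma(\lambda,0)=\frac{8T}\nu\int\frac{d^dq}{(2\pi)^d}\int_{|\xi|<\xi_c}\frac{d\xi}{2\pi}
\left|\frac1{Dq^2+\lambda/2-i\xi}-\frac1{D_cq^2+\lambda/2-i\xi}\right|^2 .
\end{equation}
The growth rate itself cuts off the infrared divergence.

The hard and soft calculations overlap for $\lambda\ll|\xi|\ll T$, which provides a check. In two
dimensions the momentum integral in Eq.~\ref{eq:Sigma} gives $2\kappa T\,d\xi/|\xi|$ in this range.
This equals the small-$s$ limit of $4\kappa T\cA$ in Eq.~\ref{eq:LA}.

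\subsection{Higher-order contributions}\label{sec:errors}

Omitted contributions that do not depend on $\eta$ cancel, because equilibrium is stationary. Each
remaining diagram for the linear response carries exactly one factor of $\eta$, so ordinary power
counting applies. The omitted terms are of three kinds.

First, we dropped the common potential $\pc^u+\pc^l$ from Eq.~\ref{eq:Gsoft}, and also the vertices
coupling $K$ to $Z$. The common potential enters only through its change over a time $1/T$, which
costs a factor $\xi/T$. The other vertices contain $Dq^2K$ in place of $\pc$. By
Eq.~\ref{eq:Ssoft}, the ratio of the corresponding propagators is of order $Dq^2/\gamma T$. Both
are small for soft modes, which have $Dq^2\sim\xi\ll T$.

Second, we dropped higher powers of $K$, the $Z^2$ vertex after the gauge transformation, and closed
diffuson loops. These give non-Gaussian noise and interference corrections. Each additional loop
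costs an inverse conductance $1/(\sigma L^{d-2})$. Time intervals in the kernel are weighted by
$e^{-\lambda\tau}$, so $L\lesssim\sqrt{D/\lambda}$. The expansion parameter is thus $1/G$, up to
logarithms, in two dimensions, and $\lambda/T$ in a wire. As usual, the coupling constants are those
renormalized at the scale $T$.

Third, the division into hard and soft modes has errors of order $\lambda/\xi_c$ and $\xi_c/T$. Both
are $(\lambda/T)^{1/2}$ for $\xi_c=\sqrt{\lambda T}$.

In two dimensions all three kinds vanish as a power of $1/G$, up to logarithms.
Equation~\ref{eq:eig} therefore determines $\lambda$ to all orders in $1/\ln G$.

\section{Growth exponent in two dimensions}\label{sec:result}

\subsection{Solution of the eigenvalue problem}

The soft integral is evaluated in Appendix~\ref{app:soft}. It and the singular part of $\cA$ are
\begin{equation}\label{eq:logs}
\frac{\Sigma(\lambda,0)}{4\kappa T}=\ln\frac{2\xi_c}{\lambda}-\chi,\qquad
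\langle\cA1\rangle=\int_{s_c}^\infty\frac{s\,ds}{\sinh^2s}=1-\ln\frac{\xi_c}{T}+O(s_c^2),
\end{equation}
with $\chi$ given in Eq.~\ref{eq:main}. The scale $\xi_c$ cancels from the sum, which we denote by
\begin{equation}\label{eq:l0}
\ell_0=\ln\frac{2T}\lambda+1-\chi=\ln\frac{e^{1-\chi}}{2\kappa}-\ln\ell,\qquad
\ell\equiv\frac{\lambda}{4\kappa T}.
\end{equation}
We can now let $s_c\to0$. The fastest growing solution of Eq.~\ref{eq:eig} at $k=0$ obeys
\begin{equation}\label{eq:var}
\ell=\sup_\eta\frac{\cQ[\eta]}{\langle\eta^2\rangle},\qquad
\cQ[\eta]=\ell_0\langle\eta\rangle^2
+\frac12\int\frac{ds}{|s|}\left[m_\eta^2-\langle\eta\rangle^2m_1^2\right]
+\langle\eta\,\cL\eta\rangle .
\end{equation}
The supremum is a non-increasing function of $\ell$, so the solution is unique. A complex solution
cannot grow faster, because $\mathrm{Re}\ln\ell\ge\ln\mathrm{Re}\,\ell$.

We decompose $\eta=\eta_0+\eta_\perp$, with $\eta_0$ constant and $\langle\eta_\perp\rangle=0$.
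From $\frac12(g_s+g_{-s})=\cosh s/(1+\sech^2y\,\sinh^2s)$ one finds
\begin{equation}
\cA1=\frac12\ln\left(1+\frac{\cosh^2y}{\sinh^2s_c}\right)=\ln\cosh y-\ln s_c+O(s_c^2).
\end{equation}
Together with $\cL1=0$, this gives
\begin{equation}\label{eq:block}
\cQ[\eta]=\ell_0\eta_0^2+2\eta_0\langle v\eta_\perp\rangle+\cQ[\eta_\perp],\qquad
v=\ln\cosh y-\langle\ln\cosh y\rangle=\sum_{n=2,4,\dots}\frac{2n+1}{n(n+1)}P_n(x).
\end{equation}
The norm of $v$ is
\begin{equation}
\Delta\equiv\langle v^2\rangle=\sum_{n=2,4,\dots}\left[\frac1{n^2}-\frac1{(n+1)^2}\right]
=1-\frac{\pi^2}{12}.
\end{equation}

Next we bound $\cQ[\eta_\perp]$. Let $\langle\eta_\perp^2\rangle=1$ and $m=m_{\eta_\perp}$. Then
$m(0)=0$, and the Cauchy-Schwarz inequality gives $m'^2\le\langle(\partial_sg_s)^2\rangle=1/3$.
Hence $m^2\le s^2/3$. In addition, $2m$ is the convolution of $\sech y$ with $\eta_\perp\sech y$, so
Young's inequality gives $\int ds\,m^2\le\pi^2/2$. We use the first bound for $|s|<2$ and the second
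for $|s|>2$. Equation~\ref{eq:spec} gives $\langle\eta_\perp\cL\eta_\perp\rangle\le-1/2$, and so
\begin{equation}\label{eq:perp}
\cQ[\eta_\perp]\le\frac23+\frac{\pi^2}8-\frac12<\frac32 .
\end{equation}
By the min-max principle, the spectrum above $3/2$ consists of at most one simple eigenvalue.

The trial function $\eta=1$ gives $\ell\ge\ell_0$. Equations~\ref{eq:block} and~\ref{eq:perp} bound
$\cQ$ from above by a $2\times2$ quadratic form with diagonal entries $\ell_0$ and $3/2$ and
off-diagonal entry $\sqrt\Delta$. Therefore $(\ell-\ell_0)(\ell-3/2)\le\Delta$ whenever $\ell>3/2$.
In terms of $\ell_*$ from Eq.~\ref{eq:main}, Eq.~\ref{eq:l0} reads
$\ell-\ell_0=(\ell-\ell_*)+\ln(\ell/\ell_*)$. For $\ell_*>3/2$ we conclude that the solution of
Eq.~\ref{eq:var} satisfies
\begin{equation}\label{eq:bounds}
\ell_*\;\le\;\frac{\lambda}{4\kappa T}\;\le\;\ell_*+\frac{1-\pi^2/12}{\ell_*-3/2}.
\end{equation}

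The upper bound is attained asymptotically. By Eq.~\ref{eq:spec} and the Legendre series for $v$,
$\cQ[v]$ is finite. The trial function $\eta=1+v/\ell_0$ then gives
$\ell\ge\ell_0+\Delta/\ell_0+O(\ell_0^{-2})$. Combined with Eq.~\ref{eq:bounds}, this yields
Eq.~\ref{eq:main}.

For Coulomb interactions $D_c\gg D$ at the relevant momenta, so $\gamma=1$ and $\chi=0$. In terms of
the Lambert function $W$,
\begin{equation}\label{eq:Coulomb}
\lambda=\frac{2T}{G}\left[W(eG)+\frac{1-\pi^2/12}{W(eG)}+\dots\right]
\simeq\frac{2T}G\left(\ln G-\ln\ln G+1\right).
\end{equation}

\subsection{Regularized and unregularized correlators: discussion}

Equation~\ref{eq:eig} does not contain $\alpha$. It remains to check that both correlators overlap
with the growing mode. All off-diagonal kernels in Eq.~\ref{eq:eig} are positive at $k=0$. Replacing
$\eta$ by $|\eta|$ thus cannot lower the Rayleigh quotient, and the leading eigenfunction $\eta_*$ is
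non-negative.

In Eq.~\ref{eq:f}, the source projects on this mode through $\int dy\,e^{-\alpha y}\sech y\,\eta_*$.
The measurement involves $\int dy\,e^{\alpha y}\sech y\;\E(\eta+\theta^2/2)$, where $\E\theta^2$ is
generated from $\E\langle\eta_+\rangle$ by a positive kernel. Neither factor vanishes, so both
correlators grow at the rate given by Eq.~\ref{eq:main}. For $\alpha=1$ the weights
$e^{\pm y}\sech y$ do not decay on one side, and the integrals are cut off by $1/\tel$. The
ultraviolet sensitivity noticed in Ref.~\cite{LG} is therefore real, but it belongs to the prefactor.
The exponent satisfies the bound of Ref.~\cite{MSS} on both contours, since
$\lambda/2\pi T=2\kappa\ell/\pi\ll1$.

The ratio of our result to $\lambda^{(r)}$ is $2\ell/\ln2$. It grows without limit with $G$, and
Eq.~\ref{eq:Coulomb} gives about $12$ at $G=100$. The dephasing rate is
$1/\tau_\phi\simeq2\kappa T\ln(T\tau_\phi)$~\cite{AAK,AA}, so $\lambda\simeq2/\tau_\phi$ with
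logarithmic accuracy. This agrees with the factor of two in single-time kinetic models~\cite{ABM},
where a collision turns one disturbed excitation into three.

The infrared cancellation found in Refs.~\cite{Patel,LG} takes place within $\cL$. It expresses the
fact that a classical potential common to both worlds cannot dephase one against the other. The
potential, however, is produced by the electrons. Once the worlds differ by $\eta$, a fraction of
order $\eta$ of the Nyquist noise is no longer common (Eq.~\ref{eq:diffnoise}). That fraction
dephases the worlds at the full Altshuler-Aronov-Khmelnitskii rate.

\subsection{Butterfly velocity}

Consider short-range interactions with fixed $\gamma<1$. Let $\lambda_\mu$ be the solution of
Eq.~\ref{eq:eig} at imaginary momentum $\kb=i\bm\mu$. The averaged correlator grows along rays with
speed below $v_B=\min_\mu\lambda_\mu/\mu$.

In real space, Eq.~\ref{eq:R} gives
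\begin{equation}
R_{ij}(\rb,\tau)=-\partial_i\partial_j\int_{D\tau}^{D_c\tau}\frac{dw}{4\pi w}\,e^{-r^2/4w}
\simeq-\frac{r_ir_j}{r^2}\,\frac{e^{-r^2/4D_c\tau}}{4\pi D_c\tau}\qquad(r^2\gg D_c\tau).
\end{equation}
At large $\tau$ the integrand of $\Sigma$ therefore behaves as
$\tau^{-1}e^{-(\lambda_\mu-D_c\mu^2/2)\tau}$, and $\Sigma$ diverges at the threshold
$\lambda_\mu=D_c\mu^2/2$. At a distance of order $\lambda$ above the threshold,
$\Sigma(\lambda_\mu,i\bm\mu)$ differs from $\Sigma(\lambda,0)$ only by $O(\kappa T)=O(\lambda/\ell)$.
Hence the root is $\lambda+D\mu^2$ if this lies above the threshold, and is pinned to the threshold
otherwise. To leading order in $1/\ell$,
\begin{equation}\label{eq:vB}
\lambda_\mu=\max\left(\lambda+D\mu^2,\;\tfrac12D_c\mu^2\right),\qquad
v_B=\begin{cases}2\sqrt{D\lambda},&D_c\le4D,\\[2pt]
D_c\sqrt{\lambda/(2D_c-4D)},&D_c\ge4D.\end{cases}
\end{equation}
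The first line is the relation of Ref.~\cite{Patel}, with the larger exponent found here. For
$\gamma>3/4$, charge fluctuations outrun the quasiparticles and carry the front faster.

\section{Quasi-one-dimensional wires}\label{sec:wire}

Equations~\ref{eq:kin} and~\ref{eq:closure} hold in any dimension. In a wire, with $\nu$ the density
of states per unit length, Eq.~\ref{eq:K} gives $|\cK|\sim|\xi|^{-1/2}/\nu\sqrt D$. The singular part
of the Aslamazov-Larkin term is again proportional to $\langle\eta\rangle$, and it extends the
frequency integral in Eq.~\ref{eq:Sigma} to infinity. The remaining hard terms converge at small
$\xi$ and are of order $\sqrt T/\nu\sqrt D$. This is smaller than the result below by
$(\lambda/T)^{1/2}$.

To leading order, $\eta$ is then independent of energy and $\lambda=\Sigma(\lambda,0)$:
\begin{align}
\lambda&=\frac{8T}\nu\int\frac{dq}{2\pi}
\left[\frac1{\lambda+2Dq^2}-\frac2{\lambda+(D+D_c)q^2}+\frac1{\lambda+2D_cq^2}\right]\nonumber\\
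&=\frac{4T}{\nu\sqrt\lambda}
\left[\frac1{\sqrt{2D}}-\frac2{\sqrt{D+D_c}}+\frac1{\sqrt{2D_c}}\right].
\end{align}
Solving for $\lambda$, we obtain
\begin{equation}\label{eq:wire}
\lambda=2\left(\frac{T}{\nu\sqrt D}\right)^{2/3}
\left[1+\sqrt{1-\gamma}-\sqrt{\frac{8(1-\gamma)}{2-\gamma}}\,\right]^{2/3}.
\end{equation}
The bracket equals $1$ for Coulomb interactions. The $T^{2/3}$ law is that of Nyquist
dephasing~\cite{AAK}. Because all orders in the classical noise are included, the numerical
coefficient is asymptotically exact. The result requires $\lambda\ll T$, or $T\gg1/\nu^2D$. At lower
temperatures, where it would conflict with the bound on chaos, the length $\sqrt{D/\lambda}$ exceeds
the localization length and the expansion fails.

\section{Conclusion}

We have calculated the Lyapunov exponent of interacting diffusive films and wires. The one-rung
kernel used previously conserves the mismatch between the two worlds and does not produce chaos.
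The growth is due to the feedback of this mismatch on the Nyquist noise. The exponent is the same
for the regularized and unregularized correlators. It is given by Eq.~\ref{eq:main} in two
dimensions and by Eq.~\ref{eq:wire} in a wire.

Reference~\cite{LG} asked whether the exponent can be connected to an observable. In this model it
can: in a film, $\lambda$ is twice the dephasing rate measured by weak localization, with logarithmic
accuracy.

Our results concern the averaged correlator in the linear regime, with interactions in the density
channel. We have not treated the triplet and Cooper channels, or the fluctuations of the saturated
front. Equations~\ref{eq:Lang} and~\ref{eq:Gsoft} were derived without linearization and could serve
as a starting point for the latter problem.

\appendix

\section{One-loop collision integral}\label{app:coll}

The identity $\E\,\delta S/\delta Z=0$ for Eq.~\ref{eq:SDM} gives
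\begin{equation}\label{eq:SD}
(\partial_t+\partial_{t'}-D\nabla^2)\E F=-i\,\E[\pc,F]-i\,\E(F\pq F)-D\,\E(\nabla F\cdot Z\nabla F).
\end{equation}
We replace $F$ by $F+w$, where $F$ is now the slow background and $w$ the hard fluctuation. At one
loop and to linear order in the perturbation, the last term is a background gradient times the
equilibrium average of $Z\nabla w$. It vanishes by isotropy.

At Gaussian order, integration over $Z$ fixes $w$ in terms of $\phi(\qb,\xi)$:
\begin{equation}\label{eq:w}
w_{\e,\e-\xi}(\qb)=\cD\left[-i(\pc F_{\e-\xi}-F_\e\pc)+i(\pq-F_\e\pq F_{\e-\xi})\right],\qquad
\cD=\frac1{Dq^2-i\xi}.
\end{equation}
We insert this into $2i\pi\nu\Tr\pq w+iS_\phi$ and use $\int d\e\,(F^{aa}_\e-F^{aa}_{\e-\xi})=2\xi$.
The HS action becomes
\begin{equation}
iS=\int_{\qb,\xi}\Big[2i\sum_a\pq^a(-)\,(V^R)^{-1}\pc^a(+)
-2\nu\xi\,\mathrm{Re}\,\cD\sum_{a,b}\pq^a(-)B^{ab}(\xi)\,\pq^b(+)\Big],
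\end{equation}
where $(\pm)$ stands for $(\pm\qb,\pm\xi)$, the measure is $d^dq\,d\xi/(2\pi)^{d+1}$, and
\begin{equation}
V^R=(V^A)^*=\frac\gamma\nu\,\frac{Dq^2-i\xi}{Dq^2-i(1-\gamma)\xi},\qquad
B^{ab}(\xi)=\frac1{2\xi}\int d\e\,\big(\delta_{ab}-F^{ab}_\e F^{ba}_{\e-\xi}\big).
\end{equation}
Thus $B^{aa}=\coth s$ and $B^{lu}=B$. With
$\varrho=-\mathrm{Im}\,V^R=\nu\xi|V^R|^2\,\mathrm{Re}\,\cD$, the propagators are
\begin{equation}
\E\,\pc^a(+)\pc^b(-)=\varrho B^{ab},\qquad
\E\,\pc^a(+)\pq^b(-)=\tfrac i2V^R\delta_{ab},\qquad
\E\,\pq^a(+)\pc^b(-)=\tfrac i2V^A\delta_{ab},\qquad \E\,\pq\pq=0 .
\end{equation}

For $a\ne b$, let $X=B^{ab}F^{ab}_{\e-\xi}-F^{ab}_\e\coth s$ and $Y=F^{ab}_\e\tanh(y-s)$. The four
contractions in Eq.~\ref{eq:SD} are
\begin{align}
\begin{aligned}
-i\,\E(\pc w)^{ab}&=\int_{\qb,\xi}\cD^*\left[\varrho X-\tfrac i2V^RY\right],&
-i\,\E(F\pq w)^{ab}&=\int_{\qb,\xi}\tfrac i2\cD^*V^A\left[Y-(F_\e^2)^{ab}\right],\\
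i\,\E(w\pc)^{ab}&=\int_{\qb,\xi}\cD\left[\varrho X+\tfrac i2V^AY\right],&
-i\,\E(w\pq F)^{ab}&=-\int_{\qb,\xi}\tfrac i2\cD V^R\left[Y-(F_\e^2)^{ab}\right].
\end{aligned}
\end{align}
The $F_\e^2$ terms cancel under $\xi\to-\xi$. The rest adds up to
$\int_{\qb,\xi}2\varrho\,\mathrm{Re}\,\cD\,(X-Y)$. This is Eq.~\ref{eq:kin} with
$\cK=(2/\pi)\int\frac{d^dq}{(2\pi)^d}\,\varrho\,\mathrm{Re}\,\cD$, which is Eq.~\ref{eq:K}. Its
two-dimensional value follows from the first integral in Eq.~\ref{eq:h} below.

\section{Soft-mode integral in two dimensions}\label{app:soft}

Let $b=1-\gamma=D/D_c$. We first evaluate Eq.~\ref{eq:Sigma} with the restriction $|\xi|<\xi_c$
replaced by $Dq^2<\Lambda$, where $\Lambda\gg\lambda$:
\begin{align}\label{eq:SigL}
\Sigma&=\frac{8T}\nu\int_{Dq^2<\Lambda}\frac{d^2q}{(2\pi)^2}
\left[\frac1{\lambda+2Dq^2}-\frac2{\lambda+(D+D_c)q^2}+\frac1{\lambda+2D_cq^2}\right]\nonumber\\
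&=\frac{T}{\pi\nu D}\left[\frac{(1-b)^2}{1+b}\ln\frac{2\Lambda}\lambda
-\frac{4b}{1+b}\ln\frac{1+b}{2b}-b\ln b\right].
\end{align}

The two integration regions differ only where $|\xi|$ or $Dq^2$ is much larger than $\lambda$, and
there we may set $\lambda=0$. With $Dq^2=z|\xi|$, the integrand is proportional to
$h(z)\,dz\,d\xi/|\xi|$, where
\begin{equation}\label{eq:h}
h(z)=\frac{z^2}{(z^2+1)(z^2+b^2)},\qquad
\int_0^\infty h\,dz=\frac{\pi}{2(1+b)},\qquad
\int_0^\infty h\ln z\,dz=-\frac{\pi b\ln b}{2(1-b^2)} .
\end{equation}
The difference between the two cutoffs is proportional to $\int dz\,h\ln(\xi_cz/\Lambda)$. It
vanishes for $\Lambda=\xi_c\,b^{-b/(1-b)}$. Substituting this value into Eq.~\ref{eq:SigL} gives
\begin{equation}
\Sigma(\lambda,0)=4\kappa T\left[\ln\frac{2\xi_c}\lambda
-\frac{4b}{(1-b)^2}\ln\frac{1+b}{2\sqrt b}\right],
\end{equation}
which is the first relation in Eq.~\ref{eq:logs}.

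For $b=0$, Eq.~\ref{eq:Sigma} can also be integrated directly. One finds
$\Sigma=(2T/\pi^2\nu D)\int_0^{\xi_c}d\xi\,\xi^{-1}\arctan(2\xi/\lambda)
\simeq(T/\pi\nu D)\ln(2\xi_c/\lambda)$, in agreement with the general formula.

\begin{thebibliography}{99}

\bibitem{LO} A.~I. Larkin and Y.~N. Ovchinnikov, ``Quasiclassical method in the theory of
superconductivity,'' Sov. Phys. JETP 28, 1200 (1969).

\bibitem{MSS} J.~Maldacena, S.~H. Shenker, and D.~Stanford, ``A bound on chaos,''
J. High Energy Phys. 08, 106 (2016).

\bibitem{Patel} A.~A. Patel, D.~Chowdhury, S.~Sachdev, and B.~Swingle, ``Quantum butterfly effect in
weakly interacting diffusive metals,'' Phys. Rev. X 7, 031047 (2017).

\bibitem{AAK} B.~L. Altshuler, A.~G. Aronov, and D.~E. Khmelnitsky, ``Effects of electron-electron
collisions with small energy transfers on quantum localisation,'' J. Phys. C 15, 7367 (1982).

\bibitem{AA} B.~L. Altshuler and A.~G. Aronov, in \textit{Electron-Electron Interactions in
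Disordered Systems}, edited by A.~L. Efros and M.~Pollak (North-Holland, Amsterdam, 1985).

\bibitem{LG} Y.~Liao and V.~Galitski, ``Nonlinear sigma model approach to many-body quantum chaos:
Regularized and unregularized out-of-time-ordered correlators,'' arXiv:1807.09799.

\bibitem{RSS} A.~Romero-Berm\'udez, K.~Schalm, and V.~Scopelliti, ``Regularization dependence of the
OTOC. Which Lyapunov spectrum is the physical one?,'' arXiv:1903.09595.

\bibitem{Kobrin} B.~Kobrin, Z.~Yang, G.~D. Kahanamoku-Meyer, C.~T. Olund, J.~E. Moore, D.~Stanford,
and N.~Y. Yao, ``Many-body chaos in the Sachdev-Ye-Kitaev model,'' arXiv:2002.05725.

\bibitem{AFI} I.~L. Aleiner, L.~Faoro, and L.~B. Ioffe, ``Microscopic model of quantum butterfly
effect: Out-of-time-order correlators and traveling combustion waves,'' Ann. Phys. 375, 378 (2016).

\bibitem{ABM} C.~Aron, \'E.~Brunet, and A.~Mitra, ``Kinetics of information scrambling in correlated
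electrons: Disorder-driven transition from shock-wave to FKPP dynamics,'' arXiv:2305.04958.

\bibitem{Cheng} B.-L. Cheng, S.-K. Jian, and Z.-C. Yang, ``Effective field theory of operator
scrambling from strong-to-weak symmetry breaking,'' arXiv:2607.24925.

\bibitem{Bucca} M.~Bucca, A.~Jain, M.~Mezei, and A.~Milekhin, ``Out-of-time-order hydrodynamics and
scrambling,'' arXiv:2610.16888.

\bibitem{IS} D.~A. Ivanov and M.~A. Skvortsov, ``Dyson-Maleev representation of nonlinear sigma
models,'' J. Phys. A 41, 215003 (2008).

\bibitem{Tuck} E.~O. Tuck, ``Some methods for flows past blunt slender bodies,''
J. Fluid Mech. 18, 619 (1964).

\bibitem{GU} Th.~G\"otz and A.~Unterreiter, ``Analysis and numerics of an integral equation model for
slender bodies in low Reynolds-number flows,'' J. Integral Equations Appl. 12, 225 (2000).

\bibitem{LP} P.~Lunts and A.~A. Patel, ``Many-body chaos in the antiferromagnetic quantum critical
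metal,'' arXiv:1907.12749.

\bibitem{KA} A.~Kamenev and A.~Andreev, ``Electron-electron interactions in disordered metals:
Keldysh formalism,'' Phys. Rev. B 60, 2218 (1999).

\bibitem{GMG} D.~B. Gutman, A.~D. Mirlin, and Y.~Gefen, ``Kinetic theory of fluctuations in
conducting systems,'' Phys. Rev. B 71, 085118 (2005).

\end{thebibliography}
\end{document}
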